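\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Nd}[1]{\mathcal N_{#1}^{<}}

\title{A Short Proof of P\'olya's Conjecture\\ for the Neumann Eigenvalues of Balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that, at every energy and in every dimension
\(d\ge2\), the Neumann counting function of a Euclidean ball is at least
its Weyl term.  For \(d\ge3\) we fix the energy and regard the angular
degree as an eigenvalue of a Jacobi matrix.  The counting function
dominates the trace of a staircase function of this matrix.  Testing the
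trace on vectors of Bessel values produces the Weyl term exactly, and
polynomial minorants of the staircase make the remainder nonnegative.  The
disk follows from a classical bound for one-dimensional Schr\"odinger
operators.  The proof needs no Bessel phase estimate, lattice point count,
or machine computation.
\end{abstract}

\section{Introduction and main result}

Let \(0=\mu_1(\Omega)\le\mu_2(\Omega)\le\cdots\) be the Neumann eigenvalues
of a bounded Lipschitz domain \(\Omega\subset\mathbb R^d\), and put
\(N_\Omega^{<}(E):=\#\{j:\mu_j(\Omega)<E\}\).  According to P\'olya's
conjecture, this function never falls below the first term of its Weyl
asymptotics.  For the disk this is a theorem of Filonov, Levitin,
Polterovich and Sher \cite{FLPS}.  For balls of dimension \(d\ge3\) it was
proved by Li \cite{Li} and, independently, in \cite{FLPSNeumann}.  We give
a new proof of the result in the form stated in \cite[Theorem~1.1]{Li}.

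\begin{theorem}[P\'olya's inequality for Neumann balls]
\label{thm:main}
Let \(B_R^d\) be a ball of radius \(R>0\) in \(\mathbb R^d\), \(d\ge2\), and
let \(\omega_d=|B_1^d|\).  Then, for all \(E\ge0\),
\[
N_{B_R^d}^{<}(E)\ge\frac{\omega_d}{(2\pi)^d}|B_R^d|E^{d/2}
=\frac{(R\sqrt E)^d}{2^d\Gamma(\frac d2+1)^2}.
\]
\end{theorem}

Until Section \ref{sec:scaling} we fix a frequency \(x>0\) and write
\[
\Nd d(x):=N_{B_1^d}^{<}(x^2),\qquad
W_d(x):=\frac{x^d}{2^d\Gamma(\frac d2+1)^2}.
\]
The inequality to be proved is \(\Nd d(x)\ge W_d(x)\).

\subsection{Background and earlier proofs}

The conjecture holds for tiling domains \cite{Polya,Kellner}.  For general
domains it holds after an integration in the energy \cite{Kroger,Laptev}.

The proofs for balls in \cite{FLPS,Li,FLPSNeumann} follow a common plan.  A
bound for the Bessel phase reduces the problem to a weighted lattice point
count, which exceeds \(W_d(x)\) above a threshold of order \(d^{3/2}\).
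Trial functions handle low frequencies.  Much of the labour goes into
making the ranges meet, and each of these papers uses a computer for part
of it.  Li's later paper on spherical shells \cite{LiShells} covers balls as
well, gives a strict inequality, and removes the computer.  It still rests
on phase bounds, sampling estimates for the action, and variational
estimates matched at explicit thresholds.  In the plane, Tang and Wang
\cite{TangWang} have recently treated all bounded simply connected
Lipschitz domains.

The argument below has no transition at \(x\approx d^{3/2}\).  For \(d=2\)
and for \(d\ge8\) it treats all frequencies at once.  For \(3\le d\le7\) it
leaves out only a range contained in \(x^2\le13\), where constant and
linear trial functions suffice.

\subsection{Strategy of the proof}

For \(d\ge3\) there are three ingredients.

\paragraph{The angular degree as an eigenvalue.}
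At fixed \(x\), the Bessel recurrence and the Neumann condition form the
eigenvalue equation of a Jacobi matrix \(K\), in which the angular degree
is a real spectral parameter.  This gives
\(\Nd d(x)\ge\operatorname{tr}S(K)\), where \(S(t)\) counts the spherical
harmonics of degree less than \(t\).  Counting by real angular momenta goes
back at least to \cite{GGM}, and corresponds to the summation by radial
levels in \cite{Li}.  The link between Jacobi matrices and the zeros of
\(\nu\mapsto J_\nu(x)\) is also well known; see \cite{SS}.

\paragraph{An exact form of the Weyl term.}
We bound the trace from below by averaging over trial vectors, in the
manner of Berezin and Kr\"oger \cite{Berezin,Kroger}.  The vectors are built
from the numbers \(J_{m+d/2-1}(x)\).  They satisfy Bessel's inequality
because the Hankel transform is unitary, and an identity of Gegenbauer turns
their main contribution into \(W_d(x)\).

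\paragraph{Polynomial minorants.}
Bounding \(S\) below by straight lines, as in the usual convexity argument,
loses a term of order \(x^{d-1}\).  However, our trial vectors solve the
eigenvalue equation in every coordinate but the first, so minorants of
higher degree can be used just as easily.  Truncated quadratics recover the
loss for \(d=3\), and one family of cubics does so for all \(d\ge4\).

\subsection{Organization and external results}

Sections \ref{sec:reduction} and \ref{sec:common} set up the trace
inequality.  Sections \ref{sec:d2}, \ref{sec:d3} and \ref{sec:d4} deal with
\(d=2\), \(d=3\) and \(d\ge4\); the first of these is independent of the
rest.  We quote textbook formulas for Bessel functions \cite{Watson}, the
unitarity of the Hankel transform, and, for the disk only, the
one-dimensional inequality stated as Proposition \ref{prop:schmincke}.

\section{Spectral reduction}
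\label{sec:reduction}

In this section and the next, \(d\ge3\) and \(\delta:=d/2-1\).

\subsection{Angular multiplicities}

For integers \(j\ge0\) and \(m\), put
\[
b_j(m):=\binom{m+j-1}{j}\ \ (m\ge1),\qquad b_j(m):=0\ \ (m\le0),\qquad
k_j(m):=b_j(m)+b_j(m+1).
\]
For every \(m\in\mathbb Z\),
\begin{equation}
b_{j+1}(m)-b_{j+1}(m-1)=b_j(m),\qquad
m\,b_j(m+1)=(m+j)\,b_j(m)=(j+1)\,b_{j+1}(m).
\label{eq:binom}
\end{equation}
The spherical harmonics of degree \(m\) form a space of dimension
\(\kappa_m=k_{d-2}(m)\).  By \eqref{eq:binom},
\begin{equation}
F(m):=\sum_{0\le i<m}\kappa_i=k_{d-1}(m-1)=\frac{2m+d-3}{d-1}\,b_{d-2}(m).
\label{eq:F}
\end{equation}
For real \(t\) define the staircase
\(S(t):=\sum_{0\le m<t}\kappa_m=F(\lceil t\rceil)\).  It vanishes for
\(t\le0\).

\subsection{The Jacobi matrix}

Let \(e_0,e_1,\ldots\) be the standard basis of the real space
\(\ell^2=\ell^2(\mathbb N_0)\), and let
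\[
K:=\begin{pmatrix}
0&x/\sqrt2&&&\\
x/\sqrt2&-1-\delta&x/2&&\\
&x/2&-2-\delta&x/2&\\
&&x/2&-3-\delta&\ddots\\
&&&\ddots&\ddots
\end{pmatrix}.
\]
This is a bounded symmetric perturbation of its diagonal.  It is therefore
self-adjoint, with an orthonormal basis of eigenvectors \(\psi_i\) whose
eigenvalues \(t_i\) tend to \(-\infty\).  For \(t\ge0\) set
\begin{align*}
v(t)&:=\bigl(2^{-1/2}J_{t+\delta}(x),\,J_{t+\delta+1}(x),\,
J_{t+\delta+2}(x),\ldots\bigr),\\
D(t)&:=xJ_{t+\delta+1}(x)-tJ_{t+\delta}(x)
=\delta J_{t+\delta}(x)-xJ_{t+\delta}'(x).
\end{align*}
The bound \(|J_\nu(x)|\le(x/2)^\nu/\Gamma(\nu+1)\) shows that \(v(t)\) lies
in the domain of \(K\).  It also justifies the rearrangements and termwise
differentiations of Bessel series below.  The recurrence
\(x(J_{\nu-1}+J_{\nu+1})=2\nu J_\nu\) gives
\begin{equation}
(K-t)\,v(t)=2^{-1/2}D(t)\,e_0.
\label{eq:defect}
\end{equation}

\begin{proposition}[Reduction to a trace]
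\label{prop:trace}
\(\Nd d(x)\ge\sum_iS(t_i)\).
\end{proposition}

\begin{proof}
An eigenvector of \(K\) is determined by its first coordinate.  Hence
\(\psi_i(0)\ne0\) and the \(t_i\) are distinct.  If \(t=t_i>0\), pairing
\eqref{eq:defect} with \(\psi_i\) gives \(D(t)=0\).  The function
\(f_t(r):=r^{-\delta}J_{t+\delta}(xr)\) then satisfies
\[
(r^{d-1}f_t')'+x^2r^{d-1}f_t=t(t+d-2)\,r^{d-3}f_t,\qquad f_t'(1)=-D(t)=0,
\]
and \(f_t=O(r^t)\), \(f_t'=O(r^{t-1})\) at the origin.  For positive
eigenvalues \(s,t\), integration by parts yields
\[
\int_0^1(f_s'f_t'-x^2f_sf_t)\,r^{d-1}\,dr
=-t(t+d-2)\int_0^1f_sf_t\,r^{d-3}\,dr.
\]
By symmetry, both integrals vanish when \(s\ne t\).

Let \(Y\) run through an orthonormal basis of spherical harmonics.  The
functions \(f_tY\) belong to \(H^1(B_1^d)\) and are mutually orthogonal for
the form \(\int(|\nabla U|^2-x^2U^2)\).  If \(Y\) has degree \(m\), the value
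of the form on \(f_tY\) is
\[
\bigl(m(m+d-2)-t(t+d-2)\bigr)\int_0^1f_t^2\,r^{d-3}\,dr,
\]
which is negative for \(m<t\).  So the form is negative definite on a space
of dimension \(\sum_iS(t_i)\), and the min--max principle applies.
\end{proof}

Let \(\rho\) be the probability measure with mass \(\psi_i(0)^2\) at
\(t_i\).  Since \(Ke_0=2^{-1/2}xe_1\) and \(1+\delta=d/2\),
\[
\int t\,d\rho=0,\qquad\int t^2\,d\rho=\frac{x^2}2,\qquad
\int t^4\,d\rho=\|K^2e_0\|^2=\frac{x^2(3x^2+d^2)}8.
\]
H\"older's inequality
\((\int t^2\,d\rho)^3\le(\int|t|\,d\rho)^2\int t^4\,d\rho\) now gives
\begin{equation}
M:=2\int_{t>0}t\,d\rho=\int|t|\,d\rho\ge\frac{x^2}{\sqrt{3x^2+d^2}}.
\label{eq:M}
\end{equation}

\section{Common estimates for the trace}
\label{sec:common}

For integers \(m\ge0\) write \(u_m:=J_{m+\delta}(x)\), \(v_m:=v(m)\) and
\(D_m:=D(m)\).  Thus
\begin{equation}
D_m=xu_{m+1}-mu_m=\delta u_m-x\partial_xu_m,\qquad
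x(u_{m-1}+u_{m+1})=(2m+d-2)u_m,
\label{eq:rec}
\end{equation}
the last relation for \(m\ge1\).  Sums without an index are over \(m\ge0\).

\subsection{Three Bessel sums}

\begin{lemma}[Summation by parts]
\label{lem:sums}
For every integer \(j\ge0\),
\begin{align}
\sum k_j(m)\,u_mD_m&=(d-2-j)\sum b_j(m)\,u_m^2,\label{eq:I}\\
\sum k_{d-3}(m)\,D_m^2
&=\sum b_{d-3}(m)\,u_mD_m+\sum(2m+d-2)\,b_{d-2}(m)\,u_m^2,\label{eq:II}\\
\sum\kappa_mu_m^2&=W_{d-2}(x).\label{eq:III}
\end{align}
\end{lemma}

\begin{proof}
Put \(z_m:=xu_mu_{m+1}\).  For \(m\ge1\) we have
\(z_{m-1}+z_m=(2m+d-2)u_m^2\), so
\(\sum k_j(m)z_m=\sum(2m+d-2)b_j(m)u_m^2\).  Since \(u_mD_m=z_m-mu_m^2\) and
\(mk_j(m)=(2m+j)b_j(m)\), this proves \eqref{eq:I}.

For \(m\ge1\) consider the Wronskian
\[
y_m:=x(u_mD_{m-1}-u_{m-1}D_m)=x^2(u_m^2-u_{m-1}u_{m+1})+z_{m-1}.
\]
By \eqref{eq:rec},
\[
y_m-y_{m+1}=(2m+d)z_m-(2m+d-2)z_m+z_{m-1}-z_m=(2m+d-2)u_m^2.
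\]
Hence \(\sum_{m\ge1}b_{d-3}(m)y_m\) equals the last sum in \eqref{eq:II}.
On the other hand, substituting \(xu_m=D_{m-1}+(m-1)u_{m-1}\) and
\(xu_{m-1}=(m+d-2)u_m-D_m\) gives
\[
y_m=D_{m-1}^2+D_m^2+(m-1)u_{m-1}D_{m-1}-(m+d-2)u_mD_m.
\]
Multiply by \(b_{d-3}(m)\) and sum.  The coefficient of \(D_m^2\) is
\(k_{d-3}(m)\), and that of \(u_mD_m\) is
\(mb_{d-3}(m+1)-(m+d-2)b_{d-3}(m)=-b_{d-3}(m)\).  This proves \eqref{eq:II}.

Finally, \eqref{eq:I} with \(j=d-2\) reads \(\sum\kappa_mu_mD_m=0\).  By
\eqref{eq:rec}, \(x^{-2\delta}\sum\kappa_mu_m^2\) is then independent of
\(x\).  Letting \(x\to0\) gives \eqref{eq:III}, which is a case of
Gegenbauer's addition theorem.
\end{proof}

We apply \eqref{eq:III} in dimension \(d+2\).  As
\(k_d(i-1)=\sum_{m\le i}F(m)\), the result is
\begin{equation}
W_d(x)=\sum_{i\ge1}k_d(i-1)\,u_i^2
=\sum F(m)\Bigl(\|v_m\|^2+\frac12u_m^2\Bigr).
\label{eq:Weyl}
\end{equation}

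\subsection{Bessel's inequality for the trial vectors}

The next lemma reflects the coincidence of the Fredholm determinants of the
discrete and continuous Bessel kernels, found for integer orders by Moriya,
Nagao and Sasamoto \cite{MNS}.  We need half-integer orders too, and argue
directly.

\begin{lemma}[A contractive Hankel matrix]
\label{lem:hankel}
The matrix \(H:=(u_{m+n})_{m,n\ge0}\) has norm at most one on \(\ell^2\).
In particular, \(\sum u_m^2\le1\), and every unit vector \(\psi\) satisfies
\begin{equation}
\frac12\psi(0)^2+\sum\langle\psi,v_m\rangle^2\le1.
\label{eq:Bessel}
\end{equation}
\end{lemma}

\begin{proof}
Let \(\alpha:=\delta-1\ge-1/2\).  On \(L^2((0,1),r\,dr)\), the operator
\[
(Tf)(r):=x\int_0^1J_\alpha(xrs)f(s)\,s\,ds
\]
is a compression of the rescaled Hankel transform, which is unitary.  Thus
\(\|T\|\le1\).  Put \(h_n(r):=r^\alpha\bigl(x(1-r^2)/2\bigr)^n/n!\).
Sonine's first finite integral and Lommel's multiplication formula
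\cite[\S12.11 and \S5.22]{Watson} are, respectively, the two equalities
\[
(Th_n)(r)=r^{-n-1}J_{\alpha+n+1}(xr)=\sum_{m\ge0}J_{\alpha+n+1+m}(x)\,h_m(r).
\]
They say that \(T\Phi=\Phi H\), where \(\Phi\phi:=\sum_n\phi(n)h_n\).  The
map \(\Phi\) is bounded on \(\ell^2\) because \(\sum_n\|h_n\|<\infty\), and
injective by uniqueness of power series in \(1-r^2\).  So every eigenvalue
of \(H\) is an eigenvalue of \(T\).  Since \(H\) is symmetric and
Hilbert--Schmidt, \(\|H\|\le1\).  The remaining claims follow by applying
\(H\) to \(e_0\) and to \((2^{-1/2}\psi(0),\psi(1),\psi(2),\ldots)\).
\end{proof}

\subsection{A lower bound from minorants of the staircase}

\begin{proposition}[Trace inequality]
\label{prop:master}
Suppose that numbers \(\varepsilon_m\) and functions \(g_m\) satisfy
\begin{equation}
S(t)\ge F(m)+(\kappa_m-\varepsilon_m)(t-m)+(t-m)^2g_m(t)
\qquad(m\ge0,\ t\in\mathbb R),
\label{eq:minorant}
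\end{equation}
and that \(|\varepsilon_m|+|g_m(t)|\le c(1+m)^c(1+|t|)\) for some \(c\).
Then
\begin{equation}
2\bigl(\Nd d(x)-W_d(x)\bigr)\ge\int S\,d\rho
+\sum\Bigl(D_m^2\int g_m\,d\rho-\varepsilon_mu_mD_m-F(m)u_m^2\Bigr).
\label{eq:master}
\end{equation}
\end{proposition}

\begin{proof}
Since \(S\ge0\), Proposition \ref{prop:trace} and \eqref{eq:Bessel} give
\[
\Nd d(x)\ge\frac12\int S\,d\rho
+\sum_{m\ge0}\sum_iS(t_i)\langle\psi_i,v_m\rangle^2.
\]
By \eqref{eq:defect},
\((t_i-m)\langle\psi_i,v_m\rangle=2^{-1/2}D_m\psi_i(0)\).  Hence
\eqref{eq:minorant} and Parseval's identity show that the inner sum is at
least
\[
F(m)\|v_m\|^2+\frac12(\kappa_m-\varepsilon_m)u_mD_m
+\frac12D_m^2\int g_m\,d\rho.
\]
Sum over \(m\), and use \eqref{eq:Weyl} and \(\sum\kappa_mu_mD_m=0\).
\end{proof}

\section{Dimension two}
\label{sec:d2}

Here we use the following consequence of the first Zakharov--Faddeev trace
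formula.

\begin{proposition}[Glaser--Grosse--Martin \cite{GGM}, Schmincke
\cite{Schmincke}]
\label{prop:schmincke}
Let \(V\ge0\) be continuous and exponentially decaying on \(\mathbb R\).  If
\(-\nu_j^2\), with \(\nu_j>0\), are the negative eigenvalues of
\(-d^2/ds^2-V\) in \(L^2(\mathbb R)\), then
\(\sum_j\nu_j\ge\frac14\int_{\mathbb R}V\,ds\).
\end{proposition}

For \(\nu\ge0\), let \(n(\nu)\) be the number of eigenvalues below \(x^2\)
of the form
\[
\mathfrak q_\nu[f]:=\int_0^1\bigl(|f'|^2+\nu^2r^{-2}|f|^2\bigr)r\,dr
\quad\text{in }L^2((0,1),r\,dr),
\]
and let \(n_D(\nu)\) be the corresponding number under the condition
\(f(1)=0\).  The function \(n\) is nonincreasing, and separation of
variables gives \(\Nd2(x)=n(0)+2\sum_{m\ge1}n(m)\).

The Robin form \(\mathfrak q_{\nu+1}[f]+(\nu+1)|f(1)|^2\) has eigenvalues
\(k^2\), where \(k>0\) solves
\[
0=kJ_{\nu+1}'(k)+(\nu+1)J_{\nu+1}(k)=kJ_\nu(k).
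\]
These are the Dirichlet eigenvalues of \(\mathfrak q_\nu\).  Dropping the
boundary term gives the classical interlacing \(n_D(\nu)\le n(\nu+1)\).

Take \(V(s)=x^2e^{-2|s|}\), whose integral is \(x^2\).  With
\(g(s)=f(e^{-s})\),
\[
\mathfrak q_\nu[f]-x^2\int_0^1|f|^2r\,dr
=\int_0^\infty\bigl(|g'|^2+(\nu^2-V)|g|^2\bigr)\,ds.
\]
Splitting \(L^2(\mathbb R)\) into even and odd functions, we find that
\(\#\{j:\nu_j>\nu\}=n(\nu)+n_D(\nu)\) for \(\nu>0\).  Therefore
\begin{align*}
W_2(x)=\frac{x^2}4\le\sum_j\nu_j
&\le\int_0^\infty\bigl(n(\nu)+n(\nu+1)\bigr)\,d\nu\\
&\le\sum_{m\ge0}\bigl(n(m)+n(m+1)\bigr)=\Nd2(x).
\end{align*}

\section{Dimension three}
\label{sec:d3}

Now \(\kappa_m=2m+1\), \(F(m)=m^2\) for \(m\ge0\), and
\(W_3(x)=2x^3/(9\pi)\).

\subsection{\texorpdfstring{Frequencies \(x^2\le13\)}{Low frequencies}}

The constants give \(\Nd3(x)\ge1\).  Affine functions have Rayleigh quotient
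at most \(5\), so \(\Nd3(x)\ge4\) for \(x^2>5\).  This suffices, because
\(W_3(\sqrt5)<1\) and \(W_3(\sqrt{13})<4\).

\subsection{\texorpdfstring{Frequencies \(x^2\ge13\)}{The remaining frequencies}}

Choose \(\varepsilon_m=\frac12k_0(m)\) and
\(g_m=\varepsilon_m\mathbf 1_{\{t>0\}}\); thus \(\varepsilon_0=\frac12\) and
\(\varepsilon_m=1\) otherwise.  For \(t\le0\), the right side of
\eqref{eq:minorant} is nonpositive.  For \(t>0\) it equals \(t^2\) if
\(m\ge1\) and \((t+t^2)/2\) if \(m=0\), and both are at most
\(\lceil t\rceil^2=S(t)\).  Put
\[
\sigma:=\sum_{m\ge1}u_m^2,\qquad
A:=\frac\sigma2+\sum m^2u_m^2,\qquad
B:=\frac12D_0^2+\sum_{m\ge1}D_m^2.
\]
By \eqref{eq:I}, \(\sum\varepsilon_mu_mD_m=\sigma/2\).  So \eqref{eq:master}
gives
\begin{equation}
2\bigl(\Nd3(x)-W_3(x)\bigr)\ge\int_{t>0}(t^2+B)\,d\rho-A.
\label{eq:d3}
\end{equation}

\begin{lemma}
\label{lem:AB}
For \(x\ge\pi\), one has \(A\le B\) and \(A\le(x^2+1)/4\).
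\end{lemma}

\begin{proof}
By \eqref{eq:rec} and \eqref{eq:I},
\(x\partial_x(u_0^2+2\sigma)=\sum k_0(m)(u_m^2-2u_mD_m)=u_0^2\).  The closed
forms of \(J_{1/2}\) and \(J_{3/2}\) then give
\[
u_0^2+2\sigma=\frac2\pi\int_0^x\frac{\sin^2y}{y^2}\,dy\le1,\qquad
u_0D_0=\frac2\pi\Bigl(\frac{\sin^2x}x-\frac{\sin2x}2\Bigr)\le1.
\]
The cases \(j=0,1\) of \eqref{eq:I} yield
\[
\sum_{m\ge1}u_mD_m=\frac{\sigma-u_0D_0}2,\qquad
\sum2m\,u_mD_m=-\frac{\sigma+u_0D_0}2.
\]
Insert the first of these in \eqref{eq:II}, whose left side is \(2B\), and
then use \eqref{eq:III} with \(W_1(x)=2x/\pi\).  This gives
\[
4(B-A)=\sum_{m\ge1}(2m-1)u_m^2-u_0D_0
=\frac{2x}\pi-(u_0^2+2\sigma)-u_0D_0\ge0.
\]
Insert the second in the expansion of \(x^2\sigma=\sum(D_m+mu_m)^2\).  This
gives
\[
A+B=(x^2+1)\sigma+\frac{u_0D_0-D_0^2}2
\le(x^2+1)\sigma+\frac{u_0^2}8\le\frac{x^2+1}2.
\]
The two displays prove the lemma.
\end{proof}

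For \(x^2\ge13\) we have \(x^4\ge12x^2+9\), that is,
\((x^2+1)/4\le x^4/(3x^2+9)\).  Hence \(A\le M^2\), by Lemma \ref{lem:AB} and
\eqref{eq:M}.  Since \(t^2+B\ge2\sqrt A\,t\), the right side of
\eqref{eq:d3} is at least \(\sqrt A\,M-A\ge0\).  Thus \(\Nd3(x)\ge W_3(x)\).

\section{\texorpdfstring{Dimensions \(d\ge4\)}{Dimensions d>=4}}
\label{sec:d4}

Write
\[
q:=d-3\ge1,\qquad a:=b_{q-1},\qquad b:=b_q,\qquad C:=(q+1)(q+2).
\]
Then \(\delta=(q+1)/2\).  For all integers \(n\), \eqref{eq:binom} and
\eqref{eq:F} give
\begin{gather}
a(n)=b(n)-b(n-1),\qquad(n+q-1)\,a(n)=q\,b(n),\label{eq:ab}\\
CF(n)=(n+q)(n+q+1)\,b(n)+(n+q-1)(n+q)\,b(n-1).\label{eq:CF}
\end{gather}

\subsection{A cubic minorant}

We obtain the minorant from \eqref{eq:CF} by replacing \(b\) with one of its
chords, and then subtracting a quadratic chosen to make Lemma \ref{lem:sums}
applicable.

\begin{lemma}[Cubic minorant]
\label{lem:cubic}
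For \(m\ge0\), define the affine function \(\lambda_m\) by
\[
C\lambda_m(t):=(q+1)\,k_q(m)+a(m+1)(t+1)+a(m)(t+\delta).
\]
Then, for all real \(t\),
\[
P_m(t):=F(m)+\kappa_m(t-m)+(t-m)(t-m-1)\lambda_m(t)\le S(t).
\]
\end{lemma}

\begin{proof}
For \(m\ge-1\) put
\[
L_m(t):=b(m)+a(m+1)(t-m),\qquad Q_m(t):=(t+q)(t+q+1)L_m(t).
\]
The sequence \(a\) is nonnegative and nondecreasing, so \(b\) is
nondecreasing and convex on \(\mathbb Z\).  As \(L_m\) interpolates \(b\) at
\(m\) and \(m+1\),
\begin{equation}
L_m(t)\le L_m(\lceil t\rceil)\le b(\lceil t\rceil).
\label{eq:chord}
\end{equation}
Comparing the coefficients of \(t^3\) and \(t^2\) with the help of
\eqref{eq:ab}, we see that division of \(Q_m\) by \((t-m)(t-m-1)\) has
quotient \((q+1)b(m+1)+a(m+1)(t+q+1)\).  By \eqref{eq:CF}, the cubic
\(Q_m(t)+Q_{m-1}(t-1)\) agrees with \(CF\) at \(m\) and \(m+1\).  Hence, for
\(m\ge0\),
\begin{equation}
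CP_m(t)=Q_m(t)+Q_{m-1}(t-1)-\theta_m(t-m)(t-m-1),
\label{eq:PQ}
\end{equation}
where \(\theta_m:=q\,a(m+1)+\frac{q-1}2a(m)\ge a(m+1)\).

If \(m<t<m+1\), then \(\lambda_m(t)\ge0\), and the definition of \(P_m\)
gives \(P_m(t)\le F(m+1)=S(t)\).

For all other \(t>0\), we may drop the last term of \eqref{eq:PQ}.  The
factors \(t+q\) and \(t+q\pm1\) are positive, so \eqref{eq:chord} and
\eqref{eq:CF} give \(P_m(t)\le F(\lceil t\rceil)\).

If \(t\le0\), both \(L_m(t)\) and \(L_{m-1}(t-1)\) lie between
\(-a(m+1)(m-t)\) and \(0\), while \((t+q)(t+q\pm1)\ge-\frac14\).  Therefore
\[
CP_m(t)\le a(m+1)(m-t)\Bigl(\frac12-(m+1-t)\Bigr)\le0.\qedhere
\]
\end{proof}

\subsection{\texorpdfstring{Completion for \(d\ge4\)}{Completion for d>=4}}

Since \(\lambda_m\) is affine,
\((t-m-1)\lambda_m(t)=-\lambda_m(m)+(t-m)\lambda_m(t-1)\).  So Lemma
\ref{lem:cubic} is \eqref{eq:minorant} with \(\varepsilon_m=\lambda_m(m)\)
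and \(g_m(t)=\lambda_m(t-1)\).  The measure \(\rho\) has mean zero and
\(\delta\ge1\), whence
\[
C\int g_m\,d\rho=C\lambda_m(-1)\ge(q+1)\,k_q(m).
\]
By \eqref{eq:ab}, and then by \(2b(m)=k_q(m)-a(m+1)\),
\begin{align*}
C\varepsilon_m&=(2q+1)\,k_q(m)-(q-1)\,a(m+1)-\frac{q-3}2\,a(m)\\
&=(q+1)\,b(m)+\frac{3q+1}2\,k_q(m)-\frac{q-3}2\,k_{q-1}(m).
\end{align*}
We substitute these in \eqref{eq:master}.  Identities \eqref{eq:II} and
\eqref{eq:F} give
\begin{align*}
\sum\Bigl((q+1)\bigl(k_q(m)D_m^2-b(m)u_mD_m\bigr)-CF(m)u_m^2\Bigr)
&=(q+1)\sum b_{q+1}(m)\,u_m^2\\
&=\sum(m+q)\,b(m)\,u_m^2.
\end{align*}
The two remaining sums are evaluated by \eqref{eq:I} with \(j=q\) and
\(j=q-1\).  We arrive at
\begin{equation}
2\bigl(\Nd d(x)-W_d(x)\bigr)\ge\int S\,d\rho+\frac1C\sum\tau_mu_m^2,
\label{eq:final}
\end{equation}
where
\[
\tau_m:=\Bigl(m-\frac{q+1}2\Bigr)b(m)+(q-3)\,a(m)
=\frac{a(m)}{2q}\bigl(2m^2+(q-3)m+q^2-6q+1\bigr).
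\]
The quadratic increases for \(m\ge1\) and equals \(q^2-3q+10>0\) at \(m=3\).
Consequently
\[
\tau_0=0,\qquad\tau_1=\frac{q-5}2,\qquad\tau_2=\frac{(q-1)(q-3)}2,\qquad
\tau_m>0\quad(m\ge3).
\]

If \(d\ge8\), every term on the right of \eqref{eq:final} is nonnegative.

Let \(4\le d\le7\).  If \(x^2\le8\), then
\(W_d(x)\le2^{d/2}/\Gamma(\frac d2+1)^2\le1\le\Nd d(x)\).  If \(x^2\ge8\), we
use \(S(t)\ge\max(t,0)\), \(\tau_m\ge-2\), \(C\ge6\) and \(\sum u_m^2\le1\).
By \eqref{eq:M}, the right side of \eqref{eq:final} is then at least
\[
\frac M2-\frac13\ge\frac4{\sqrt{73}}-\frac13>0.
\]
Thus \(\Nd d(x)\ge W_d(x)\) for all \(d\ge4\) and \(x>0\).

\section{Scaling to arbitrary radii}
\label{sec:scaling}

\begin{proof}[Proof of Theorem \ref{thm:main}]
There is nothing to prove at \(E=0\).  For \(E>0\) put \(x=R\sqrt E\).
Dilation by \(R\) divides the eigenvalues by \(R^2\), so
\(N_{B_R^d}^{<}(E)=\Nd d(x)\).  By Sections \ref{sec:d2}--\ref{sec:d4} this
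is at least \(W_d(x)\), which is the asserted bound because
\(\omega_d=\pi^{d/2}/\Gamma(\frac d2+1)\).
\end{proof}

\end{document}
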